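\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\C{{\mathbb{C}}}
\def\D{{\mathbb{D}}}
\def\Z{{\mathbb{Z}}}
\def\J{{\mathcal{J}}}
\newcommand{\A}{\operatorname{A}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\m}{\operatorname{m}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title[Spiders' webs of Poincar\'e functions]
{Spiders' webs of Poincar\'e functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a Poincar\'e function of a polynomial $p$ at a repelling fixed
point $z_0$. Mihaljevi\'c-Brandt and Peter showed that the level
$\A_R(L)$ of the fast escaping set is a \emph{spider's web} exactly when
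$\{z_0\}$ is a component of the Julia set of $p$. We give a short,
self-contained proof. It replaces their growth estimates by a single
inequality, which follows from the homogeneity of the Green function of
$p$ composed with $L$.
\end{abstract}

\section{Introduction}

For a transcendental entire function $f$, write
$\M(f,r):=\max_{\abs z=r}\abs{f(z)}$, and let $R>0$ be such that
\begin{align}
\label{eqn_R}
 \M(f,r)>r\quad\text{for all } r\geq R.
\end{align}
With $\M^n(f,\cdot)$ denoting the $n$-th iterate of $\M(f,\cdot)$, put
\begin{align*}
 \A_R(f):=\{z\in\C:\abs{f^n(z)}\geq\M^n(f,R)\text{ for all }n\geq0\}.
\end{align*}
The points whose orbits enter $\A_R(f)$ form the \emph{fast escaping set}
$\A(f)$ of Bergweiler and Hinkkanen \cite{bh}. It is a subset of the
\emph{escaping set} $\I(f)$, which consists of all points whose orbits
tend to $\infty$.

Following Rippon and Stallard \cite{rs}, a set $E\subset\C$ is called a
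\emph{spider's web} if it is connected and there are bounded
simply-connected domains $G_1\subset G_2\subset\cdots$ with
$\partial G_n\subset E$ and $\bigcup_n G_n=\C$. A natural source of
examples is provided by polynomial dynamics. If $z_0$ is a repelling fixed
point of a polynomial $p$, with multiplier $\lambda:=p'(z_0)$, then a
\emph{Poincar\'e function}, or \emph{linearizer}, of $p$ at $z_0$ is a
non-constant entire solution $L$ of
\begin{align}
\label{func_eq}
 L(0)=z_0,\qquad L(\lambda z)=p(L(z)).
\end{align}
The purpose of this note is to simplify the proof of the following theorem
of Mihaljevi\'c-Brandt and Peter \cite[Theorem 1.1]{mbp}; see also
\cite[Theorem 7.39]{br}. Here $\J_{z_0}(p)$ is the component of the Julia
set $\J(p)$ containing $z_0$.

\begin{thm}
\label{thm_main}
Suppose that $L$ is a linearizer of a polynomial $p$ of degree $d\geq2$ at
a repelling fixed point $z_0$, and that $R>0$ satisfies \eqref{eqn_R} for
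$f=L$. Then $\A_R(L)$ is a spider's web if and only if
$\J_{z_0}(p)=\{z_0\}$.
\end{thm}

As in \cite{mbp}, one obtains the following consequence, which settled a
conjecture of Rempe.

\begin{cor}
\label{cor_1}
If in addition every critical point of $p$ lies in $\I(p)$, then
$\A_R(L)$, $\A(L)$ and $\I(L)$ are spiders' webs.
\end{cor}

The proof in \cite{mbp} finds curves between the circles of radii $r$ and
$r^d$ on which $\abs L>\M(L,r)$. The loss from $r$ to $r^d$ is then
recovered by two lemmas on the regularity of growth of $L$, applied along
an auxiliary sequence of radii, and the result is fed into a criterion from
\cite{rs}. The quasiregular versions of the theorem \cite{fletcher,fs}
follow the same plan.

We avoid the loss instead. There is one constant $C$ such that, for all
$r\geq R$, we have $\abs L\geq C\M(L,r)$ on a curve between the circles of
radii $r$ and $Cr$. So $L$ maps a path joining these circles to a path
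crossing the corresponding annulus for the radius $\M(L,r)$, and this
statement can be iterated as it stands. No regularity lemma, auxiliary
sequence or largeness assumption on $R$ is needed. Beyond textbook facts,
the proof of Theorem \ref{thm_main} quotes no results.

Several ingredients have earlier sources. Rescaling a small loop in $\I(p)$
is the starting point of \cite{mbp}. The composition of the Green function
with a linearizer was used by Eremenko and Levin \cite{el}; see also
\cite{dgv}. Following the images of a path across annuli goes back to Baker
\cite{baker}, and a related minimum modulus condition on annuli of fixed
modulus appears in \cite[Theorem 1.6]{bdf}. The general facts about
$\A_R$ that we reprove, including the device of mapping a loop forward to
handle small $R$, are due to Rippon and Stallard \cite{rs}. Our
contribution is Lemma \ref{lem_min_mod} and the resulting shortcut.

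\section{Preliminaries}

We fix $p$, $d$, $z_0$, $\lambda$, $L$ and $R$ as in Theorem
\ref{thm_main}, and abbreviate $\M(r):=\M(L,r)$, $\A_r:=\A_r(L)$ and
$\D_r:=\{z:\abs z<r\}$. For a compact set $E$, the maximum and the minimum
of $\abs f$ on $E$ are denoted by $\M(f,E)$ and $\m(f,E)$. Recall that $L$
is transcendental and $L'(0)\neq0$; both follow by comparing degrees and
Taylor coefficients in \eqref{func_eq}.

\subsection{Background on the fast escaping set}

Let $r\geq R$. Since $\M$ is continuous and strictly increasing,
$\M^n(r)\to\infty$ by \eqref{eqn_R}, and $\A_s\subset\A_r$ for $s\geq r$.
By the maximum principle, the open sets $\{z:\abs{L^n(z)}<\M^n(r)\}$,
$n\geq 0$, increase with $n$. The first of them is $\D_r$ and their union
is $\C\setminus\A_r$. Thus $\A_r$ is closed, and for compact
$E\neq\emptyset$,
\begin{align}
\label{eqn_compact}
 E\cap\A_r=\emptyset\quad\Longleftrightarrow\quad
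 \M(L^n,E)<\M^n(r)\ \text{ for some }n\geq0.
\end{align}

The next statement is a weak form of \cite[Theorem 1.4]{rs}. We prove it
for completeness.

\begin{prop}
\label{prop_web}
If all components of $\C\setminus\A_r$ are bounded for every $r\geq R$,
then $\A_R$ is a spider's web.
\end{prop}

\begin{proof}
Let $H$ be a component of $\C\setminus\A_r$. By \eqref{eqn_compact} and the
maximum principle, the interior of any Jordan curve in $H$ misses $\A_r$,
and so lies in $H$. Hence $H$ is a bounded simply-connected domain; in
particular, $\partial H$ is a non-empty connected subset of $\A_r$. As the
domain $G_n$ we can therefore take the component of $\C\setminus\A_{R+n}$
containing $\D_{R+n}$.

To see that $\A_R$ is connected, let $\varphi:\A_R\to\{0,1\}$ be
continuous. Extend $\varphi$ to each component $H$ of $\C\setminus\A_R$ by
its constant value on $\partial H$. Each point of $\A_R$ is the centre of a
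disk $D$ such that $\varphi$ is constant on $D\cap\A_R$. Any $H$ that meets
$D$ has a boundary point in $D$, so the extension is constant on $D$. It is
thus locally constant on $\C$, hence constant.
\end{proof}

\subsection{Polynomial dynamics near $\infty$ and near $z_0$}

The set $\I(p)$ is open, its complement is compact and invariant under $p$,
and its boundary is $\J(p)$ \cite[\S9]{milnor}. We also need the
\emph{Green function} of $p$, whose construction we recall. The function
$\log^+\abs{p(w)}-d\log^+\abs w$ is bounded on $\C$, say by $c$ in absolute
value. So the $n$-th and $(n+1)$-st terms of the sequence
$d^{-n}\log^+\abs{p^n}$ differ by at most $c\,d^{-n-1}$. The sequence
therefore converges uniformly to a continuous function $g$ with
\begin{align}
\label{eqn_green}
 g(p(w))=d\cdot g(w)\quad\text{and}\quad
 \bigl\lvert\, g(w)-\log^+\abs w\,\bigr\rvert\leq c
 \qquad(w\in\C).
\end{align}
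These two relations show that $g>0$ on $\I(p)$.

The hypothesis on $\J_{z_0}(p)$ enters through the following observation
from \cite{mbp}. It rests on Zoretti's theorem
\cite[Chapter VI, \S3]{whyburn}: if $\{z_0\}$ is a component of a compact
set $X\subset\C$, then every disk centred at $z_0$ contains a Jordan curve
that surrounds $z_0$ and misses $X$.

\begin{prop}
\label{prop_curve}
If $\J_{z_0}(p)=\{z_0\}$, then there is a Jordan curve $\Gamma$ surrounding
$0$ with $L(\Gamma)\subset\I(p)$.
\end{prop}

\begin{proof}
Let $D$ be a disk centred at $z_0$ on which there is a branch $\psi$ of
$L^{-1}$ with $\psi(z_0)=0$. Take a Jordan curve
$\gamma\subset D\setminus\J(p)$ surrounding $z_0$. It lies either in
$\I(p)$ or in $\C\setminus\I(p)$. In the second case the iterates $p^n$
would be uniformly bounded on $\gamma$, and then $(p^n)'(z_0)=\lambda^n$
would be bounded by the maximum principle and Cauchy's estimate. So
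$\gamma\subset\I(p)$, and we put $\Gamma:=\psi(\gamma)$.
\end{proof}

\section{A minimum modulus estimate and the proof of the theorem}

\begin{lem}[Curves of large minimum modulus]
\label{lem_min_mod}
If $\J_{z_0}(p)=\{z_0\}$, then there is $C>1$ such that, for every
$r\geq R$, the annulus $\{r<\abs z<Cr\}$ contains a Jordan curve $\Gamma_r$
surrounding $0$ with
\begin{align*}
 \m(L,\Gamma_r)\geq C\M(r).
\end{align*}
\end{lem}

\begin{proof}
Define $\rho>0$ by $\abs\lambda^\rho=d$. By \eqref{func_eq} and
\eqref{eqn_green}, the continuous function
\begin{align*}
 h(z):=\frac{g(L(z))}{\abs z^\rho},\qquad z\neq0,
\end{align*}
satisfies $h(\lambda z)=h(z)$. Hence $h$ is bounded above by a constant
$b$. Moreover, with $\Gamma$ from Proposition \ref{prop_curve}, we have
$h\geq a:=\min_\Gamma h>0$ on all the curves $\lambda^n\Gamma$, $n\in\Z$.
Every annulus $\{s\leq\abs z<\kappa s\}$, $s>0$, contains one of these
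curves, where
$\kappa:=\abs\lambda\max_\Gamma\abs z/\min_\Gamma\abs z$.

Choose $t>1$ so large that
\begin{align*}
 (at^\rho-b)R^\rho\geq 2c+\log(\kappa t),
\end{align*}
and set $C:=\kappa t$. For $r\geq R$, let $\Gamma_r$ be one of the curves
$\lambda^n\Gamma$ in $\{tr\leq\abs z<Cr\}$. Using \eqref{eqn_green} in the
first and the last step, we find for $z\in\Gamma_r$ that
\begin{align*}
 \log^+\abs{L(z)}\geq at^\rho r^\rho-c\geq br^\rho+c+\log C
 \geq\log^+\M(r)+\log C.
\end{align*}
The right-hand side is positive, so $\abs{L(z)}\geq C\M(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose first that $\A_R$ is a spider's web, and take a bounded domain
$G\ni0$ with $\partial G\subset\A_R$. We will use twice that
$\partial f(U)\subset f(\partial U)$ if $f$ is a non-constant entire
function and $U$ is bounded and open.

Choose $n$ with $\J(p)\subset\D_{\M^{n+1}(R)}$, and let $V:=L^n(G)$. Since
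$\partial V\subset L^n(\A_R)$, we have
\begin{align*}
 \abs z\geq\M^n(R)\quad\text{and}\quad\abs{L(z)}\geq\M^{n+1}(R)
 \qquad\text{for }z\in\partial V.
\end{align*}
The disk $\D_{\M^n(R)}$ contains $L^n(0)\in V$ and misses $\partial V$, so
$0\in V$. The sets $V_k:=L(\lambda^{-k}V)$, $k\geq0$, are therefore open
neighbourhoods of $z_0$, and their diameters tend to $0$. By
\eqref{func_eq}, the map $p^k$ sends
$\partial V_k\subset L(\lambda^{-k}\partial V)$ into $L(\partial V)$, which
is disjoint from $\J(p)$. Hence $\partial V_k\cap\J(p)=\emptyset$. It
follows that $\J_{z_0}(p)\subset V_k$ for all $k$, that is,
$\J_{z_0}(p)=\{z_0\}$.

Conversely, suppose that $\J_{z_0}(p)=\{z_0\}$, and let $C$ be given by
Lemma \ref{lem_min_mod}. For $r\geq R$, call a path an \emph{$r$-crossing}
if it contains a point of modulus at most $r$ and a point of modulus at
least $Cr$. An $r$-crossing $E$ meets both $\overline{\D}_r$ and
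$\Gamma_r$, so $L(E)$ is an $\M(r)$-crossing. By induction, $L^n(E)$ is an
$\M^n(r)$-crossing for every $n$. In particular
$\M(L^n,E)\geq\M^n(r)$ for every $n$, and \eqref{eqn_compact} shows that
\emph{every $r$-crossing meets $\A_r$}.

Now let $r\geq R$ and $z\notin\A_r$, and put $s:=\max\{r,\abs z\}$. Any
path from $z$ to $\partial\D_{Cs}$ is an $s$-crossing, so it meets
$\A_s\subset\A_r$. Hence the component of the open set $\C\setminus\A_r$
containing $z$ lies in $\D_{Cs}$. By Proposition \ref{prop_web}, $\A_R$ is
a spider's web.
\end{proof}

Taking $z=0$ in the last paragraph gives a little more: for every
$r\geq R$, the annulus $\{r\leq\abs z\leq Cr\}$ contains a continuum in
$\A_r$ that separates $0$ from $\infty$.

Finally, under the hypothesis of Corollary \ref{cor_1} the set $\J(p)$ is
totally disconnected \cite[Theorem III.4.2]{cg}, so $\A_R(L)$ is a spider's
web. The corollary follows because $\A(L)$ and $\I(L)$ are spiders' webs
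whenever $\A_R(L)$ is one \cite[Theorem 1.4]{rs}.

\begin{thebibliography}{99}

\bibitem{baker}
I.~N. Baker, \emph{The iteration of polynomials and transcendental entire
functions}, J. Austral. Math. Soc. Ser. A \textbf{30} (1981), 483--495.

\bibitem{bdf}
W.~Bergweiler, D.~Drasin and A.~Fletcher, \emph{The fast escaping set for
quasiregular mappings}, arXiv:1308.2860.

\bibitem{bh}
W.~Bergweiler and A.~Hinkkanen, \emph{On semiconjugation of entire
functions}, Math. Proc. Cambridge Philos. Soc. \textbf{126} (1999),
565--574.

\bibitem{br}
W.~Bergweiler and L.~Rempe, \emph{The escaping set in transcendental
dynamics}, arXiv:2507.11370.

\bibitem{cg}
L.~Carleson and T.~W. Gamelin, \emph{Complex dynamics}, Springer, 1993.

\bibitem{dgv}
G.~Derfel, P.~J. Grabner and F.~Vogl, \emph{Complex asymptotics of
Poincar\'e functions and properties of Julia sets}, arXiv:0704.3952.

\bibitem{el}
A.~E. Eremenko and G.~M. Levin, \emph{Periodic points of polynomials},
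Ukrainian Math. J. \textbf{41} (1989), 1258--1262.

\bibitem{fletcher}
A.~Fletcher, \emph{Poincar\'e linearizers in higher dimensions},
arXiv:1308.5180.

\bibitem{fs}
A.~Fletcher and D.~Stoertz, \emph{Spiders' webs of doughnuts},
arXiv:1807.07166.

\bibitem{mbp}
H.~Mihaljevi\'c-Brandt and J.~Peter, \emph{Poincar\'e functions with
spiders' webs}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3193--3205;
arXiv:1010.0299.

\bibitem{milnor}
J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton
University Press, 2006.

\bibitem{rs}
P.~J. Rippon and G.~M. Stallard, \emph{Fast escaping points of entire
functions}, Proc. London Math. Soc. (3) \textbf{105} (2012), 787--820;
arXiv:1009.5081.

\bibitem{whyburn}
G.~T. Whyburn, \emph{Analytic topology}, Amer. Math. Soc. Colloq. Publ.
\textbf{28}, 1942.

\end{thebibliography}
\end{document}
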